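\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{abstract}
We prove an existence theorem for the heterotic string equations near any compact manifold with holonomy $Spin(7)$ carrying unobstructed instantons which cancel the anomaly in cohomology. We deduce a counterpart for Minkowski backgrounds in dimension seven under a symmetry assumption. We show that the tangent bundles of two of Joyce's manifolds are sums of line bundles. This gives compact simply connected supersymmetric solutions of the heterotic equations of motion, with non-zero flux and non-flat instanton, whose torsion connection has holonomy exactly $G_2$ or $Spin(7)$. We also obtain solutions with constant dilaton on infinitely many simply connected $8$-manifolds.
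\end{abstract}

\title[Heterotic solutions with exceptional holonomy]{Compact supersymmetric solutions of the heterotic equations of motion with holonomy $G_2$ and $Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

A heterotic background $\R^{1,9-d}\times M^d$ is described by a Riemannian metric $g$ on $M$, a three-form $H$, a dilaton $\phi$ and a metric connection $A$ on a vector bundle $E$. The anomaly cancellation involves one more metric connection $\nabla$ on $TM$, with curvature $R$:
\begin{equation}\label{anom}
dH=\frac{\alpha'}4\big(\Tr R\wedge R-\Tr F^A\wedge F^A\big),\qquad \alpha'>0.
\end{equation}
Put $\nabla^+=\nabla^g+\frac12H$. The background is supersymmetric if a non-zero spinor $\epsilon$ satisfies
\begin{equation}\label{susy}
\nabla^+\epsilon=0,\qquad (d\phi-\tfrac12H)\cdot\epsilon=0,\qquad F^A\cdot\epsilon=0.
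\end{equation}
The equations of motion are
\begin{equation}\label{mot}
\begin{gathered}
Ric^g_{ij}-\tfrac14H_{imn}H_{jmn}+2\nabla^g_i\nabla^g_j\phi
=\tfrac{\alpha'}4\big(F^A_{imab}F^A_{jmab}-R_{imab}R_{jmab}\big),\\
\nabla^g_i(e^{-2\phi}H_{ijk})=0,\qquad \nabla^+_i(e^{-2\phi}F^A_{ij})=0.
\end{gathered}
\end{equation}

For $d=7,8$, Fern\'andez, Ivanov, Ugarte and Villacampa \cite[Section 4]{FIUV} showed that \eqref{anom} and \eqref{susy} imply \eqref{mot} when $\nabla$ is an instanton. Ivanov \cite{I2} proved that this condition is also necessary. By a \emph{solution} we therefore mean a solution of \eqref{anom} and \eqref{susy} in which $\nabla$ is a metric instanton on $TM$.

The first compact solutions with $H\ne0$ in these dimensions are the nilmanifolds of \cite{FIUV}. In dimension seven, solutions of this system and of its variants were later found on torus bundles over K3 surfaces and orbifolds \cite{CGT,FGM} and on other spaces with continuous symmetry \cite{dOG,MRV,dBFM}. In dimension eight compact solutions have remained very scarce, as noted in \cite{GPTW}.

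The closest earlier result is the recent theorem of Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT}. They deform a parallel $G_2$-structure with an irreducible rigid instanton to a solution of the heterotic $G_2$ system. That system is wider than the one above in two respects. It allows a constant scalar torsion $\tau_0$, which their main theorem leaves undetermined, whereas \eqref{susy} requires $\tau_0=0$. It also does not ask that one of the two bundles be $TM$ \cite[Remark 2.8]{CGMT}.

Our goal is a general existence theorem in dimension eight, together with solutions of the original system for which $\nabla^+$ has the largest possible holonomy. Theorem \ref{th8} and Corollary \ref{het} give the following.

\smallskip
{\it On a compact manifold with holonomy $Spin(7)$, any unobstructed instantons on $TM$ and $E$ with $p_1(TM)=p_1(E)$ in $H^4(M,\R)$ deform, together with the $Spin(7)$-structure, to a solution for every small $\alpha'>0$.}
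\smallskip

The instantons may be reducible and need not be rigid. Theorem \ref{th7} is the seven-dimensional counterpart, with $\tau_0=0$, for rigid instantons preserved by a symmetry which reverses the sign of the $G_2$-form. To apply these results one needs a suitable instanton on $TM$. We find one by splitting the tangent bundles of two of Joyce's manifolds into line bundles. The outcome is Theorems \ref{ex7} and \ref{ex8}:

\smallskip
{\it There are compact simply connected solutions with $dH\neq0$ and non-flat instanton such that $\Hol(\nabla^+)=G_2$ in dimension $7$ and $\Hol(\nabla^+)=Spin(7)$ in dimension $8$.}
\smallskip

We know of no earlier compact solution of \eqref{anom}--\eqref{mot} with $H\ne0$ and either holonomy. The dilaton in \cite{FIUV} is constant, and Theorem \ref{const} gives solutions with this further property on infinitely many simply connected $8$-manifolds.

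In our examples $\nabla$ is an abelian instanton, and not the connection $\nabla^+$ used in \cite{FIUV}. We do not know whether $\nabla$ can be taken close to $\nabla^g$, nor whether the symmetry assumption in dimension seven can be dropped.

Perturbing a parallel structure is the method of \cite{LY,AG,CPY} in dimension six. As in \cite{CGMT}, we solve a weaker elliptic system and then remove the error by an identity for the seven-dimensional component of $dH$. The use of anti-self-dual four-forms as unknowns comes from Joyce \cite{J2}.

\medskip
{\bf Conventions.} Manifolds are connected. Components refer to orthonormal frames and repeated indices are summed. For a metric connection with curvature forms $\Omega^a_b$ we put $\Tr F\wedge F=\sum_{a,b}\Omega^a_b\wedge\Omega^a_b$, which represents $8\pi^2p_1$. The symbol $\|\cdot\|$ is the $L^2$-norm of a fixed background metric. Multiplying $g$, $H$ and $\alpha'$ by the same positive constant preserves solutions, so each of our examples exists, after rescaling, for every $\alpha'>0$.

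\section{$G_2$ and $Spin(7)$ structures and their instantons}

The standard facts used in this section can be found in \cite{J3}.

\medskip\noindent{\bf $G_2$-structures.}
A $G_2$-structure is a three-form modelled at each point on
\begin{equation}\label{Theta}
\Theta=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
A two-form $\beta$ lies in $\mathfrak g_2$ when $\beta\wedge*\Theta=0$, or equivalently $\beta\wedge\Theta=-*\beta$. A connection $B$ on a principal bundle $P$ with compact structure group is an \emph{instanton} if its curvature lies in $\mathfrak g_2\otimes\ad P$. It is \emph{rigid} if $d_B^*v=0$, $d_Bv\wedge*\Theta=0$ has no non-zero solution $v\in\Omega^1(\ad P)$.

\medskip\noindent{\bf $Spin(7)$-structures.}
A $Spin(7)$-structure is a self-dual four-form modelled on
\begin{equation}\label{Phi}
\begin{split}
\Phi={}&e^{1234}+e^{1256}+e^{1278}+e^{1357}-e^{1368}-e^{1458}-e^{1467}\\
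&-e^{2358}-e^{2367}-e^{2457}+e^{2468}+e^{3456}+e^{3478}+e^{5678}.
\end{split}
\end{equation}
For any unit covector $\eta$ one has $\Phi=\eta\wedge\Theta+*_7\Theta$ with a $G_2$-form $\Theta$ on $\ker\eta$. The operator $\beta\mapsto*(\beta\wedge\Phi)=\frac12\Phi_{mnpq}\beta_{pq}$ equals $3$ on $\Lambda^2_7$ and $-1$ on $\Lambda^2_{21}=\mathfrak{spin}(7)$. We have
\begin{equation}\label{alg}
\begin{gathered}
4\pi_7\beta=\beta+*(\beta\wedge\Phi),\qquad \Phi_{mjkl}\Phi_{njkl}=42\delta_{mn},\\
\Phi_{ijkl}\Phi_{pqkl}=6(\delta_{ip}\delta_{jq}-\delta_{iq}\delta_{jp})+4\Phi_{ijpq}.
\end{gathered}
\end{equation}
In dimension eight $d^*=-*d*$, and $*(\nu\wedge*\psi)=i_\nu\psi$ for a one-form $\nu$. The Lee form $\theta=-\frac17*(*d\Phi\wedge\Phi)$ is characterized by the fact that $\theta\wedge\Phi$ is the $\Lambda^5_8$-component of $d\Phi$. Hence the Lee form of $e^f\Phi$ is $\theta+df$.

A connection $B$ is an \emph{instanton} if $\pi_7F^B=0$. It is \emph{unobstructed} if
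$$\mathcal H^2_B=\{\omega\in\Omega^2_7(\ad P):d_B^*\omega=0\}$$
is zero. An instanton on a vector bundle is called unobstructed if it is induced by an unobstructed instanton on a principal bundle, with any compact structure group.

\begin{lemma}\label{est}
Let $\Phi_0$ be a parallel $Spin(7)$-structure on a compact manifold. If $\Phi$ is sufficiently $C^0$-close to $\Phi_0$, then $\|\beta\|\le4\|\pi_7^\Phi\beta\|$ for every exact two-form $\beta$.
\end{lemma}

\begin{proof}
By Stokes' theorem, $0=\int\beta\wedge\beta\wedge\Phi_0=3\|\pi_7^0\beta\|^2-\|\pi_{21}^0\beta\|^2$. Thus $\|\beta\|=2\|\pi^0_7\beta\|$, and it suffices that $|\pi_7^\Phi-\pi_7^0|\le\frac14$.
\end{proof}

\begin{lemma}\label{abel}
Let $M$ be compact with holonomy equal to $G_2$ or $Spin(7)$.
\begin{itemize}
\item[i)] Every principal torus bundle over $M$ has a connection with harmonic curvature. It is an instanton, rigid if $d=7$ and unobstructed if $d=8$.
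\item[ii)] If $f_1,\dots,f_4$ are non-zero harmonic two-forms, then $f_j\wedge f_k\not\equiv0$ for some $j\ne k$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The connection exists by Hodge theory. It is an instanton because harmonic two-forms lie in $\mathfrak g_2$, respectively $\mathfrak{spin}(7)$. The adjoint bundle and its connection are trivial.

If $d=7$ and $dv\in\mathfrak g_2$, then $\|dv\|^2=-\int dv\wedge dv\wedge\Theta=0$. So a coclosed such $v$ is harmonic, and it vanishes since $b_1=0$. If $d=8$, the operator $d^*$ on $\Lambda^2_7\subset S^+$ is a multiple of the Dirac operator. By the Lichnerowicz formula its kernel consists of parallel forms, and there are none.

ii) Suppose that all these products vanish. By unique continuation there is a point where all $f_j$ are non-zero. At that point the product of $f_j\wedge f_j$ with $\Theta$ or $\Phi$ is $-|f_j|^2vol$, so $f_j$ has rank at least four. Multiplication by a two-form of rank at least six is injective on $\Lambda^2$. Hence $f_1$ is a non-degenerate element of $\Lambda^2W$ for a four-dimensional $W\subset T^*M$, and $f_1\wedge f_k=0$ forces $f_k\in\Lambda^2W$. The four forms are then orthogonal for the wedge pairing on $\Lambda^2W$, with squares of the same sign. This is impossible, since the pairing has signature $(3,3)$.
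\end{proof}

\section{The supersymmetry equations}

The last equation in \eqref{susy} says that $A$ is an instanton. The first two have the following description, recalled in \cite[Section 3]{FIUV}.

\medskip\noindent{\bf Dimension $7$.} By \cite{FI,FI1} they are equivalent to the existence of a $G_2$-structure with
\begin{equation}\label{s7}
d*\Theta=2d\phi\wedge*\Theta,\qquad d\Theta\wedge\Theta=0,\qquad H=-*(d\Theta-2d\phi\wedge\Theta).
\end{equation}

\noindent{\bf Dimension $8$.} Put $\vartheta=\frac76\theta$. By \cite{I1}, every $Spin(7)$-structure is preserved by a unique metric connection $\nabla^T$ with skew-symmetric torsion $T$, and
\begin{equation}\label{T}
T=*(d\Phi-\vartheta\wedge\Phi),\qquad T_{jkl}\Phi_{njkl}=-6\vartheta_n.
\end{equation}
Its Ricci tensor satisfies (\cite{I1}, see also \cite[(4.1), (4.6)]{FIUV})
\begin{equation}\label{ric}
Ric_{mn}=\tfrac1{12}dT_{mjkl}\Phi_{njkl}-\nabla^T_m\vartheta_n,\qquad Ric_{mn}-Ric_{nm}=-(d^*T)_{mn}.
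\end{equation}
For an arbitrary pair $(\Phi,\phi)$ we define
\begin{equation}\label{Hnu}
\nu=\vartheta-2d\phi,\qquad H=*(d\Phi-2d\phi\wedge\Phi)=T+i_\nu\Phi .
\end{equation}
The first two equations in \eqref{susy} amount to a pair $(\Phi,\phi)$ with $\nu=0$, the flux being this $H$ \cite{I1}.

We shall not impose $\nu=0$ directly. It will follow from the anomaly cancellation by the next identity. For a four-form $\psi$ put
$$\mathcal S(\psi)_{mn}=\tfrac1{12}(\psi_{mjkl}\Phi_{njkl}-\psi_{njkl}\Phi_{mjkl}).$$

\begin{prop}\label{key}
We have $\mathcal S(\beta\wedge\beta')=0$ for $\beta,\beta'\in\Lambda^2_{21}$. There is a universal constant $C$ such that every pair $(\Phi,\phi)$ satisfies
$$|\mathcal S(dH)-12\,\pi_7d\nu|\le C|T|\,|\nu|.$$
\end{prop}

\begin{proof}
For $\beta\in\Lambda^2_{21}$ the tensor
$$(\beta\wedge\beta)_{mjkl}\Phi_{njkl}=6\beta_{mj}\beta_{kl}\Phi_{njkl}=-12\beta_{mj}\beta_{nj}$$
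is symmetric. The first claim follows by polarization.

Next we compute $\mathcal S(dT)$; compare \cite{IP}. From $*T=-d\Phi+\vartheta\wedge\Phi$ we get $d*T=d\vartheta\wedge\Phi+\vartheta\wedge*T$, that is,
$$-d^*T=*(d\vartheta\wedge\Phi)+i_\vartheta T.$$
On the other hand $\nabla^T_m\vartheta_n-\nabla^T_n\vartheta_m=(d\vartheta-i_\vartheta T)_{mn}$, so \eqref{ric} gives
$$-d^*T=\mathcal S(dT)-d\vartheta+i_\vartheta T.$$
Hence $\mathcal S(dT)=4\pi_7d\vartheta=4\pi_7d\nu$.

Since $\nabla^g\Phi$ is linear in $T$, the form $d(i_\nu\Phi)$ agrees with $\psi=h_{mp}\,e^m\wedge i_{e_p}\Phi$, where $h_{mp}=\nabla^g_m\nu_p$, up to a term bilinear in $T$ and $\nu$. By \eqref{alg},
\begin{align*}
\psi_{mjkl}\Phi_{njkl}&=42h_{mn}-3h_{jp}\Phi_{pmkl}\Phi_{njkl}\\
&=24h_{mn}+18h_{pp}\delta_{mn}+12\Phi_{mnjp}h_{jp}.
\end{align*}
Thus $\mathcal S(\psi)=8\pi_7d\nu$. Adding the two contributions proves the estimate.
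\end{proof}

\section{Anomaly cancellation and equations of motion}

Let $P$ be a principal bundle with compact structure group. Let $\kappa$ be an invariant symmetric bilinear form, of any signature, on its Lie algebra. Norms and adjoints are taken with a separate, positive definite, invariant product $\langle\,,\rangle$. For a connection $B$ on $P$ with curvature $F$ we consider the equation
\begin{equation}\label{bianchi}
dH=t\,\kappa(F\wedge F).
\end{equation}

\subsection{Existence in dimension 8}

We include a symmetry group $K$ for use in dimension seven. When $K$ is trivial, the last hypothesis below says that $b_1(M)=0$ and that $B_0$ is unobstructed.

\begin{thrm}\label{th8}
Let $\Phi_0$ be a parallel $Spin(7)$-structure on a compact manifold $M$, and let $B_0$ be an instanton on $P$ with $\kappa(F_0\wedge F_0)$ exact. Let $K$ be a group of automorphisms of $(P,B_0)$ whose action on $M$ preserves $\Phi_0$. Suppose that $H^1(M,\R)$ and $\mathcal H^2_{B_0}$ have no non-zero $K$-invariant elements.

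Then for all small $|t|$ there is a smooth $K$-invariant triple $(\Phi_t,\phi_t,B_t)$ such that $\nu=0$, the connection $B_t$ is a $\Phi_t$-instanton, and \eqref{bianchi} holds. It tends to $(\Phi_0,0,B_0)$ in $C^2$ as $t\to0$.
\end{thrm}

\begin{proof}
{\it Step 1: an elliptic system.} The derivative of $S\mapsto(\exp S)^*\Phi_0$ at $0$ identifies trace-free symmetric endomorphisms with anti-self-dual four-forms. For such a form $\xi$, let $\widetilde\Phi_\xi=\Phi_0+\xi+O(|\xi|^2)$ be the corresponding $Spin(7)$-structure.

Let $\mathcal X^k$ be the Banach space of $K$-invariant triples $(\xi,\phi,\omega)$ of class $C^{k,1/2}$ such that, with respect to $\Phi_0$,
\begin{itemize}
\item $\xi$ is an anti-self-dual four-form orthogonal to the harmonic forms;
\item $\phi$ is a function of mean zero;
\item $\omega$ is a section of $\Lambda^2_7\otimes\ad P$.
\end{itemize}
Put $\Phi=e^{2\phi}\widetilde\Phi_\xi$ and $B=B_0+d^*_{B_0}\omega$. If $\widetilde\theta_\xi$ is the Lee form of $\widetilde\Phi_\xi$, then \eqref{Hnu} becomes
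$$H=e^{2\phi}*_\Phi d\widetilde\Phi_\xi,\qquad \nu=\tfrac76\widetilde\theta_\xi+\tfrac13d\phi.$$
Define
$$\mathcal F(t,\xi,\phi,\omega)=\Big(\big(dH-t\kappa(F\wedge F)\big)^-,\ d^*\nu,\ \pi_7^0\pi_7^\Phi F\Big).$$
Here the anti-self-dual part and all adjoints refer to the metric $g_0$ of $\Phi_0$. By Chern--Weil theory $dH-t\kappa(F\wedge F)$ is exact, so its anti-self-dual part is orthogonal to the harmonic forms. Hence $\mathcal F$ is a smooth map $\R\times\mathcal X^3\to\mathcal X^1$, and $\mathcal F(0)=0$.

For anti-self-dual $\xi$ we have $\Delta\xi=(1-*)d*d\xi=2(d*d\xi)^-$. The derivative of $\mathcal F(0,\cdot)$ at the origin is therefore
$$(\xi,\phi,\omega)\mapsto\big(\tfrac12\Delta\xi,\ \ \tfrac13\Delta\phi+L_1\xi,\ \ \pi_7^0d_{B_0}d_{B_0}^*\omega+L_2\xi\big),$$
where $L_1,L_2$ have order at most two. The diagonal operators are self-adjoint, commute with $K$ and are elliptic. For the third, ellipticity holds because non-zero elements of $\Lambda^2_7$ are non-degenerate. Its kernel is $\mathcal H^2_{B_0}$, which has no invariant elements. So the derivative is an isomorphism $\mathcal X^3\to\mathcal X^1$.

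The implicit function theorem gives a zero of $\mathcal F(t,\cdot)$ for each small $t$, tending to $0$ in $\mathcal X^3$. The second order system $\mathcal F=0$ is still elliptic at these zeros, so they are smooth.

{\it Step 2: the original equations.} For small $t$ the projection $\pi_7^0$ is injective on $\Lambda^2_7(\Phi)$, so $B$ is a $\Phi$-instanton. The form $\psi=dH-t\kappa(F\wedge F)$ is exact and $g_0$-self-dual. Thus $\|\psi\|^2=\int\psi\wedge\psi=0$, which is \eqref{bianchi}.

Proposition \ref{key} now gives $\mathcal S(dH)=0$, and hence $|\pi_7^\Phi d\nu|\le C|T||\nu|$. The form $\nu$ is $g_0$-coclosed. Its harmonic part is $K$-invariant, hence zero. By Hodge theory and Lemma \ref{est}, with constants independent of $t$,
$$\|\nu\|\le C_1\|d\nu\|\le4C_1\|\pi_7^\Phi d\nu\|\le C_2\sup|T|\;\|\nu\|.$$
Since $\sup|T|\to0$ as $t\to0$, we conclude that $\nu=0$ for small $t$.
\end{proof}

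\subsection{Existence in dimension 7}

\begin{thrm}\label{th7}
Let $\Theta_0$ be a parallel $G_2$-structure on a compact manifold $N$ with $b_1(N)=0$. Let $B_0$ be a rigid instanton on $P$ with $\kappa(F_0\wedge F_0)$ exact. Suppose that some automorphism of $(P,B_0)$ covers a diffeomorphism $\iota$ with $\iota^*\Theta_0=-\Theta_0$.

Then for all small $|t|$ there is a smooth triple $(\Theta_t,\phi_t,B_t)$ satisfying \eqref{s7} and \eqref{bianchi}, with $B_t$ a $\Theta_t$-instanton. It tends to $(\Theta_0,0,B_0)$ in $C^2$ as $t\to0$.
\end{thrm}

\begin{proof}
{\it Step 1: a solution on $N\times S^1$.} Pull back $(P,B_0)$ to $M=N\times S^1$ and put $\Phi_0=ds\wedge\Theta_0+*_7\Theta_0$. Let $K$ be generated by the rotations of $S^1$ and the lift of $(x,s)\mapsto(\iota x,-s)$. This group preserves $\Phi_0$. It does not preserve the class $[ds]$, which spans $H^1(M,\R)$.

A rotation invariant section of $\Lambda^2_7\otimes\ad P$ has the form $ds\wedge v+*_7(v\wedge*_7\Theta_0)$. It is coclosed exactly when $d_{B_0}^*v=0$ and $d_{B_0}v\wedge*_7\Theta_0=0$, and then $v=0$ by rigidity. So Theorem \ref{th8} gives an invariant solution $(\Phi,\phi,B)$, with $B=B_0+d_{B_0}^*\omega$.

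{\it Step 2: the solution is a product.} Let $V=\partial_s$, let $V^\flat$ be its dual for the metric of $\Phi$, and put
$$\beta=dV^\flat,\qquad p=i_VH,\qquad \sigma=i_V(B-B_0),\qquad w=e^{-2\phi}.$$
We show that $\beta$, $p$ and $\sigma$ vanish for small $t$. The constants below do not depend on $t$.

Since $\mathcal L_V\Phi=0$ and $\nabla^+\Phi=0$, the endomorphism $Y\mapsto\nabla^+_YV+H(V,Y)$ lies in $\mathfrak{spin}(7)$. Its two-form is $\frac12(\beta+p)$. Lemma \ref{est} gives
\begin{equation}\label{e1}
\|\beta\|\le C\|p\|.
\end{equation}
From $d(w\Phi)=-w*H$ we obtain
\begin{equation}\label{Xi}
d(wV^\flat\wedge\Phi)=w(\beta\wedge\Phi+*p).
\end{equation}
By invariance $i_VF=-d_B\sigma$. Apply Stokes' theorem to $\langle\sigma,F\rangle\wedge wV^\flat\wedge\Phi$, using $d_BF=0$, $F\wedge\Phi=-*F$ and \eqref{Xi}. This yields
$$\int w|d_B\sigma|^2vol=\int w\langle\sigma,F\rangle\wedge(\beta\wedge\Phi+*p)\le C\|\sigma\|\,\|p\|.$$
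If $d_{B_0}\zeta=0$, then $\zeta\,ds$ is $d_{B_0}$-closed and so orthogonal to $d_{B_0}^*\omega$. Thus $\sigma$ is orthogonal to $\ker d_{B_0}$ and $\|\sigma\|\le C\|d_{B_0}\sigma\|$. As $B\to B_0$ uniformly, also $\|\sigma\|\le C\|d_B\sigma\|$ for small $t$. Therefore
\begin{equation}\label{e2}
\|\sigma\|\le C\|p\|.
\end{equation}
By \eqref{bianchi}, $dp=-i_VdH=2t\,d\kappa(\sigma,F)$. So $p'=p-2t\kappa(\sigma,F)$ is closed, and $\|p-p'\|\le C|t|\,\|p\|$ by \eqref{e2}. Multiply \eqref{Xi} by $p'$ and integrate. Since $\beta$ is exact, $\int p'\wedge\beta\wedge\Phi_0=0$, and we get
$$\int w\,p'\wedge*p=-\int p'\wedge\beta\wedge(w\Phi-\Phi_0).$$
With \eqref{e1} this gives $\|p\|^2\le C\big(|t|+\sup|w\Phi-\Phi_0|\big)\|p\|^2$. Hence $p=0$ for small $t$, and then $\beta=0$ and $\sigma=0$.

{\it Step 3: reduction.} The Killing field $V$ has $dV^\flat=0$, so it is parallel. Put $\eta=V^\flat/|V|$. Then $d\eta=0$ and $\Phi=\eta\wedge\Theta+*_7\Theta$, where $\Theta=i_V\Phi/|V|$. The objects $\Theta,\phi,H,B$ are all pulled back from $N$, and $B$ is a $\Theta$-instanton. Formula \eqref{Hnu} reads
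$$H=-*_7(d\Theta-2d\phi\wedge\Theta)-\eta\wedge*_7(d*_7\Theta-2d\phi\wedge*_7\Theta).$$
As $i_VH=0$, the first and third equations in \eqref{s7} follow. Finally, contract $H_{jkl}\Phi_{njkl}=-12\,\partial_n\phi$ with $V$. This shows that $H$ is orthogonal to $\Theta$, that is, $d\Theta\wedge\Theta=0$.
\end{proof}

\begin{cor}\label{het}
Let $(P,B_0)$ satisfy the hypotheses of Theorem \ref{th8} or \ref{th7}, apart from the one involving $\kappa$. Suppose that the tangent bundle and $E$ are associated to $P$ by orthogonal representations and have the same real first Pontrjagin class. Then there is a solution of \eqref{anom}, \eqref{susy} and \eqref{mot} for every small $\alpha'>0$. Moreover:
\begin{itemize}
\item[i)] if $\Tr R\wedge R\not\equiv\Tr F^A\wedge F^A$ for the connections induced by $B_0$, then $dH\ne0$;
\item[ii)] if $\Hol(g_0)$ is $Spin(7)$, respectively $G_2$, then so is $\Hol(\nabla^+)$.
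\end{itemize}
\end{cor}

\begin{proof}
Take for $\kappa$ the difference of the two trace forms, and put $t=\alpha'/4$. The connection $B_t$ induces instantons on both bundles. Isomorphic Euclidean bundles are isometric, so the first can be regarded as a $g_t$-metric connection on the tangent bundle. Part i) follows by continuity from \eqref{anom}.

For ii), the Ambrose--Singer theorem gives a basis of the holonomy algebra of $g_0$ consisting of curvature endomorphisms transported along finitely many paths. Since $\nabla^+\to\nabla^{g_0}$ in $C^1$, the corresponding endomorphisms for $\nabla^+$ remain independent. So $\Hol(\nabla^+)$ has full dimension in the connected group $Spin(7)$, respectively $G_2$.
\end{proof}

\section{The Kummer setup}

We use two simply connected manifolds of Joyce \cite{J1,J2}, \cite[\S12.2, \S14.2]{J3}. Each is a resolution of $T^d/\Gamma$, where $T^d=\R^d/\Z^d$ carries the form \eqref{Theta} or \eqref{Phi}. For $M^7$ the group $\Gamma=\Z_2^3$ is generated by
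\begin{align*}
\gamma_1(x)&=(x_1,x_2,x_3,-x_4,-x_5,-x_6,-x_7),\\
\gamma_2(x)&=(x_1,-x_2,-x_3,x_4,x_5,\tfrac12-x_6,-x_7),\\
\gamma_3(x)&=(-x_1,x_2,-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7).
\end{align*}
For $M^8$ the group $\Gamma=\Z_2^4$ is generated by
\begin{align*}
\gamma_1(x)&=(-x_1,-x_2,-x_3,-x_4,x_5,x_6,x_7,x_8),\\
\gamma_2(x)&=(x_1,x_2,x_3,x_4,-x_5,-x_6,-x_7,-x_8),\\
\gamma_3(x)&=(\tfrac12-x_1,\tfrac12-x_2,x_3,x_4,\tfrac12-x_5,\tfrac12-x_6,x_7,x_8),\\
\gamma_4(x)&=(-x_1,x_2,\tfrac12-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7,x_8).
\end{align*}
They carry metrics with holonomy $G_2$ and $Spin(7)$. Both have $b_2=12$. For $M^8$ one has $b_3=16$ and $b_4=150$, so its Euler number is $144$.

Let $X\to\C^2/\pm1$ be the Eguchi--Hanson space and $\Sigma\subset X$ its exceptional sphere, with $\Sigma\cdot\Sigma=-2$. The fixed points of $\gamma_i$ give $n_i$ disjoint submanifolds $D_{ij}=Y_{ij}\times\Sigma$ of $M^d$, with neighbourhoods $Y_{ij}\times X$.

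For $M^7$ we have $(n_i)=(4,4,4)$ and $Y_{ij}=T^3$, and all $D_{ij}$ are disjoint. The manifold $M^8$ is a resolution of $(Z_1\times Z_2)/\Gamma'$. Here $Z_1,Z_2$ are the Kummer K3 surfaces of the two factors of $T^4\times T^4$, and $\Gamma'=\langle\gamma_3,\gamma_4\rangle$ permutes the sixteen exceptional spheres of each $Z_i$ freely. In this case $(n_i)=(4,4,2,2)$, $Y_{1j}=Z_2$, $Y_{2j}=Z_1$ and $Y_{3j}=Y_{4j}=T^4$. The only intersections are between $D_{1j}$ and $D_{2k}$.

Let $\chi_I$ be the real character of $\Gamma$ with $\chi_I(\gamma_i)=-1$ exactly for $i\in I$. We need three kinds of integral classes.
\begin{itemize}
\item The class $e_{ij}\in H^2$ is dual to $D_{ij}$.
\item The flat line bundle on $X\setminus\Sigma$ with holonomy $-1$ extends to a square root of $\mathcal O(\Sigma)$. So the flat bundle $\chi_i\otimes\C$ on the complement of all the $D_{kj}$ extends to $M^d$. Its Chern class $l_i$ satisfies $2l_i=\sum_je_{ij}$.
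\item The class $t_i\in H^4$ is dual to $Y_{ij}\times\{pt\}$. It does not depend on $j$. Indeed, these cycles are images of parallel tori in $T^d$, or of parallel fibres of $Z_1\times Z_2$, and the parallel copies which meet a fixed point form a set of codimension at least two.
\end{itemize}
The product with $e_{kj}$ is restriction to $D_{kj}$ followed by push-forward, and $H^2(D_{kj},\Z)$ has no torsion. Hence, with integer coefficients,
\begin{equation}\label{prod}
e_{ij}^2=-2t_i,\qquad l_ie_{ij}=-t_i,\qquad 2l_i^2=-n_it_i.
\end{equation}
For the same reason $l_ie_{kj}=0$ and $2l_il_k=0$ whenever the $i$-th and $k$-th families are disjoint.

A spin vector bundle has a class $q\in H^4(\,\cdot\,,\Z)$ with $2q=p_1$. It is stable, additive and independent of the spin structure, and it equals $-c_2$ for $SU(n)$-bundles; see \cite{CCV}. In particular, if $c_1(L)=l$, then
\begin{equation}\label{qL}
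q(L\oplus L^{-1})=l^2,\qquad q(L\oplus L\oplus L^{-2})=3l^2.
\end{equation}

\begin{lemma}\label{class}
Spin vector bundles of rank $7$ over a closed $7$-manifold are determined by $q$. Principal $Spin(7)$-bundles over a closed oriented $8$-manifold are determined by $q$ and the Euler number of the associated rank $8$ bundle.
\end{lemma}

\begin{proof}
The only non-zero group $\pi_k(BSpin(7))$ with $k\le7$ is $\pi_4=\Z$ \cite{Mi}, and $q$ of either representation identifies it with $\Z$. So $q$ classifies bundles over $7$-complexes. On an $8$-manifold, two bundles with the same $q$ agree outside a disc and differ by an element of $\pi_7(Spin(7))$. The difference of their Euler numbers is the image of this element in $\pi_7(S^7)$, where $S^7=Spin(7)/G_2$. This map is injective because $\pi_7(G_2)=0$ \cite{Mi}.
\end{proof}

The lemma requires $q$ with integer coefficients, so possible torsion has to be controlled.

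\begin{prop}\label{q}
For $d=7,8$ we have $q(TM^d)=3\sum_il_i^2$ in $H^4(M^d,\Z)$.
\end{prop}

\begin{proof}
Put $x=q(TM^d)-3\sum l_i^2$.

{\it Step 1: $x$ is torsion.} Give $X$ an $SU(2)$-structure equal to the flat one outside a compact set. Its first Pontrjagin form has compact support. The integral is $-3$, because sixteen copies account for $p_1(K3)=-48$. Gluing gives a metric on $M^d$ which is locally a product of flat factors and copies of $X$. Hence $p_1=-3\sum n_it_i=6\sum l_i^2$ over $\R$.

{\it Step 2: $x$ vanishes on the complement $M'$ of those $D_{ij}$ for which $Y_{ij}$ is a torus.} Suppose that $\Gamma$ acts on $\partial/\partial x_m$ by the character $\chi$ and on $\cos2\pi x_m$ by $\lambda$. Then it acts on $\sin2\pi x_m$ by $\lambda\chi$. The normal and tangent lines of the unit circle in $\lambda\oplus\lambda\chi$ give an isomorphism of equivariant real bundles over the torus,
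\begin{equation}\label{circle}
1\oplus\chi\cong\lambda\oplus\lambda\chi.
\end{equation}
Write $[I]=\chi_I-1$ in equivariant $KO$-theory.

Let $d=7$. For $x_5,x_6,x_7$, formula \eqref{circle} gives
$$[13]=[1]+[3],\qquad[12]=[1]+[2],\qquad[123]=[3]+[12].$$
Tensoring the last isomorphism with $\chi_1$ gives $[1]+[23]=[13]+[2]$, so $[23]=[2]+[3]$. The tangent bundle of $T^7$ is the sum of the seven non-trivial characters. Its stable class is therefore $4[1]+4[2]+4[3]$. By \eqref{qL}, $q(TM')=\sum l_i^2$. Since $2l_i=0$ on $M'$, we get $x|_{M'}=0$.

Let $d=8$. The tangent characters of the first $T^4$ are $\chi_{134},\chi_{13},\chi_{14},\chi_1$. On this factor \eqref{circle} gives
$$[134]=[3]+[14],\qquad[13]=[1]+[3],\qquad[14]=[1]+[4].$$
Tensoring the first of these with $\chi_1$ gives also $[34]=[3]+[4]$. The tangent characters of the second $T^4$ are $\chi_{234},\chi_{23},\chi_{24},\chi_2$, and there
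$$[234]=[34]+[2],\qquad[23]=[2]+[3],\qquad[24]=[2]+[4].$$
So the stable tangent class of the $i$-th factor is $4[i]+W_i$, where
$$W_2=[3]+[4]+[34],\qquad W_1=4[3]+4[4]-W_2.$$

We now use the Borel cohomology $H^*_{\Gamma'}(Z_i)$. The flat trivialization of $\Lambda^2_+$ extends over each copy of $X$, so $\Lambda^2_+Z_i\cong\chi_3\oplus\chi_4\oplus\chi_{34}$ equivariantly. An oriented rank four bundle has the same $w_2$ as its $\Lambda^2_+$. Hence the virtual bundle $TZ_i-W_i$ is spin on the Borel construction. Define
$$y_i=q(TZ_i-W_i)-3l_i^2\in H^4_{\Gamma'}(Z_i,\Z),$$
where $l_i$ now denotes the equivariant Chern class of the extension of $\chi_i\otimes\C$ to $Z_i$.

Off the sixteen spheres we have $TZ_i-W_i=4[i]$ stably and $2l_i=0$, so $y_i$ vanishes there. The spheres are permuted freely, and $H^4_c(X,\Z)$ is generated by the dual of a point. So $y_i$ is an integer combination of duals of free $\Gamma'$-orbits. These duals all coincide: $\Gamma'$ preserves the orientation, so the set where it acts freely is connected. Each evaluates to $4$ on $[Z_i]$. On the other hand $q[Z_i]=-24$ and $l_i^2[Z_i]=-8$, so $y_i$ evaluates to $0$. Hence $y_i=0$.

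The manifold $M'$ is the quotient of the free part of $Z_1\times Z_2$. Pulling back and adding, we obtain
$$q(TM')=3l_1^2+3l_2^2+q(4[3]+4[4])=3l_1^2+3l_2^2+l_3^2+l_4^2.$$
Since $2l_3=2l_4=0$ on $M'$, again $x|_{M'}=0$.

{\it Step 3: $x=0$.} By Step 2, $x$ is dual to a sum of cycles in the disjoint submanifolds $T^{d-4}\times\Sigma$. Write it as
$$\sum m_{ij}[Y_{ij}]+\sum z_{ij}\times[\Sigma],\qquad m_{ij}\in\Z,\quad z_{ij}\in H_{d-6}(Y_{ij},\Z).$$
For $z\in H_2(Y_{ij})$, its intersection number with $z\times[\Sigma]$ is $\pm2\,z_{ij}\cdot z$. This vanishes by Step 1, so $z_{ij}=0$. Thus $x$ is an integer combination of $t_1,t_2,t_3$ if $d=7$, and of $t_3,t_4$ if $d=8$. These classes are independent over $\R$, as one sees by pairing the tori with the $\Gamma$-invariant forms $dx_{123},dx_{145},dx_{246}$, respectively $dx_{3478},dx_{2468}$. As $x$ is torsion, $x=0$.
\end{proof}

From now on $f_y$ denotes the harmonic representative of a class $y\in H^2$, and $L_y$ the line bundle with Chern class $y$, with the instanton of Lemma \ref{abel}. For it, $\Tr F\wedge F=8\pi^2f_y\wedge f_y$.

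\subsection{Solutions with holonomy $G_2$}

The involution
$$\iota(x)=(\tfrac12-x_1,\tfrac12-x_2,\tfrac12-x_3,x_4,x_5,x_6,x_7)$$
commutes with $\Gamma$ and changes the sign of \eqref{Theta}. It preserves each fixed torus of $\gamma_1$ and acts trivially in its normal directions. It permutes the other eight singular tori of $T^7/\Gamma$ without fixing any. Joyce's construction can be carried out equivariantly \cite[\S12.6]{J3}. It gives structures $\Theta_0$ on $M^7$ with holonomy $G_2$ and $\iota^*\Theta_0=-\Theta_0$. With the spheres oriented compatibly, $\iota$ fixes each $e_{1j}$ and each $l_i$.

\begin{thrm}\label{ex7}
Put $l=l_1+l_2+l_3$. Then
$$TM^7\cong L_l\oplus L_l\oplus L_{-2l}\oplus\R.$$
For every $\Theta_0$ as above and every small $\alpha'>0$, the manifold $M^7$ has a supersymmetric solution of the equations of motion \eqref{mot}, close to $\Theta_0$, which satisfies \eqref{anom} with $dH\neq0$ and a non-flat instanton, and has $\Hol(\nabla^+)=G_2$.
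\end{thrm}

\begin{proof}
Since $2l_il_k=0$ for $i\ne k$, we have $3l^2=3\sum l_i^2$. The splitting follows from \eqref{qL}, Lemma \ref{class} and Proposition \ref{q}.

For $\varepsilon\in\{\pm1\}^4$ put
$$m=\tfrac12\textstyle\sum_j\varepsilon_je_{1j}+l_2+l_3,\qquad E=L_m\oplus L_m\oplus L_{-2m}.$$
The class $m$ is integral, since it is obtained from $l$ by subtracting some of the $e_{1j}$. By \eqref{prod}, $m^2=l^2$ over $\R$, so $p_1(E)=p_1(TM^7)$. For the harmonic connections,
$$\Tr R\wedge R-\Tr F^A\wedge F^A=48\pi^2(f_l\wedge f_l-f_m\wedge f_m).$$
Suppose that this vanished for every $\varepsilon$. Multiplying by $\varepsilon_j\varepsilon_k$ and summing over $\varepsilon$ would give $f_{e_{1j}}\wedge f_{e_{1k}}=0$ for all $j\ne k$, contrary to Lemma \ref{abel}. Fix an $\varepsilon$ for which it does not vanish.

Let $P$ be the $T^2$-bundle with Chern classes $(l,m)$. Its harmonic connection is a rigid instanton. The isometry $\iota$ preserves $l$ and $m$, hence the curvature. As $M^7$ is simply connected, $\iota$ lifts to an automorphism preserving the connection. Now apply Corollary \ref{het}. The instanton on $E$ is not flat because $m\ne0$ over $\R$.
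\end{proof}

\subsection{Solutions with holonomy $Spin(7)$}

\begin{thrm}\label{ex8}
Put $u=l_1+e_{11}+l_3+l_4$ and $v=l_2+e_{21}+e_{31}+e_{41}$. Then
$$TM^8\cong L_u\oplus L_{-u}\oplus L_v\oplus L_{-v}.$$
Let $\Phi_0$ be any of Joyce's parallel structures on $M^8$. Every unobstructed instanton on a bundle $E$ with $p_1(E)=p_1(TM^8)$ over $\R$ gives, for all small $\alpha'>0$, a supersymmetric solution of \eqref{mot} which satisfies \eqref{anom} and has $\Hol(\nabla^+)=Spin(7)$. There is such a bundle of rank $8$ for which the instanton is not flat and $dH\ne0$.
\end{thrm}

\begin{proof}
By \eqref{prod}, with integer coefficients,
$$u^2=3l_1^2+l_3^2+l_4^2,\qquad v^2=3l_2^2+2l_3^2+2l_4^2.$$
The sum of line bundles in the statement has structure group $SU(2)\times SU(2)\subset Spin(7)$. Its class $q=u^2+v^2$ equals $q(TM^8)$ by Proposition \ref{q}. Its Euler class is $u^2v^2$.

Over $\R$ we have $u^2=-6t_1-t_3-t_4$ and $v^2=-6t_2-2t_3-2t_4$. The classes $t_3$ and $t_4$ have zero product with every $t_i$, since the cycles can be made disjoint. The images of generic fibres $\{z\}\times Z_2$ and $Z_1\times\{z'\}$ meet positively in $|\Gamma'|=4$ points. So the Euler number is $36\cdot4=144$, which is that of $M^8$. Lemma \ref{class} gives the splitting.

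By Lemma \ref{abel}, $TM^8$ carries an unobstructed instanton with structure group $T^2$. The second assertion is Corollary \ref{het} for the fibre product of the two principal bundles.

For the last assertion take $\varepsilon\in\{\pm1\}^4$ and
$$m=\tfrac12(3\varepsilon_1e_{11}+\varepsilon_2e_{12}+\varepsilon_3e_{13}+\varepsilon_4e_{14})+l_3+l_4.$$
This class is integral and $m^2=u^2$ over $\R$. For $E=L_m\oplus L_{-m}\oplus L_v\oplus L_{-v}$ and the harmonic connections,
$$\Tr R\wedge R-\Tr F^A\wedge F^A=16\pi^2(f_u\wedge f_u-f_m\wedge f_m).$$
As in the proof of Theorem \ref{ex7}, this is non-zero for some $\varepsilon$.
\end{proof}

\section{A geometric model with constant dilaton}

Circle bundles with curvature in $\mathfrak g_2$ solve the first two equations in \eqref{susy} by \cite[Theorem 6.5]{FIUV}. Over $M^7$, the splitting of the tangent bundle lets us solve the remaining equations in closed form.

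\begin{thrm}\label{const}
For $n\ge1$ let $\pi:Q_n\to M^7$ be the circle bundle with Euler class $y=nl_1+l_2$. Each $Q_n$ has a supersymmetric solution of \eqref{mot} satisfying \eqref{anom}, with constant dilaton, $dH\neq0$, non-flat instanton and $\Hol(\nabla^+)=G_2$. The manifolds $Q_n$ are simply connected and have infinitely many homotopy types.
\end{thrm}

\begin{proof}
Let $\eta$ be a multiple of a connection form with $d\eta=rf_y$, $r>0$, and put $\Phi=\eta\wedge\Theta_0+*_7\Theta_0$. Since $d\eta\in\mathfrak g_2$, we have $d\Phi=-*_7d\eta$. Hence $*d\Phi=\eta\wedge d\eta$ and $*d\Phi\wedge\Phi=0$. So $\nu=0$ for constant $\phi$, with $H=\eta\wedge d\eta$ and $dH=d\eta\wedge d\eta\ne0$.

Let $A$ be the pulled back instanton on $E=\pi^*(L_l\oplus L_l\oplus L_{-2l})$. By Theorem \ref{ex7}, $TQ_n\cong E\oplus\R^2$. Put $\nabla=A\oplus(d+\eta J)$, where $J$ is the rotation of $\R^2$ by a right angle. Both connections are instantons, and
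$$\Tr R\wedge R-\Tr F^A\wedge F^A=2\,d\eta\wedge d\eta.$$
This is \eqref{anom} with $\alpha'=2$.

The connection $\nabla^+$ preserves $\eta$ and $\Phi$, so its holonomy lies in $G_2$. On $\ker\eta\cong\pi^*TM^7$ it differs from $\pi^*\nabla^{g_0}$ by $\eta\otimes d\eta=O(r^2)$. The argument of Corollary \ref{het} gives $\Hol(\nabla^+)=G_2$ for small $r$.

The class $y$ evaluates to $-1$ on a sphere $\Sigma\subset D_{21}$, so $Q_n$ is simply connected. By the Gysin sequence, $H^4(Q_n,\Z)$ contains $H^4(M^7,\Z)/yH^2(M^7,\Z)$. The image of $t_1$ there has finite order, since $ye_{11}=-nt_1$. Suppose that $kt_1=yz$ with $z$ integral. Over $\R$ we have $z=\sum z_{ij}e_{ij}$, and evaluation on the spheres shows that $2z_{ij}\in\Z$. Comparing coefficients of $t_1$ gives $k=-n\sum_jz_{1j}\in\frac n2\Z$. So $H^4(Q_n,\Z)$ has a torsion element of order at least $n/2$, which proves the last claim.
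\end{proof}

\end{document}
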